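\documentclass[12pt]{article}

\usepackage{amssymb,amsthm,amsmath}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\conv}{\mathrm{conv}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{fact}[lemma]{Fact}
\newtheorem*{problem}{Problem}

\title{On a counting proof of the lower bound for approximation
by projections of polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short elementary proof of a theorem of Litvak, Rudelson and
Tomczak-Jaegermann: whenever $1\le n\le N$, some symmetric convex body in
$\R^n$ lies at Banach--Mazur distance at least
$$
   c\sqrt{\frac{n}{\ln\frac{2N\ln(2N)}{n}}}
$$
from all $n$-dimensional projections of sections of an $N$-dimensional
simplex. The proof rounds one matrix to integers and counts vertices of the
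cube. It needs no Gluskin-type distance theorem, no nets of subspaces or
operators, no John ellipsoid and no volume estimates.

\bigskip

\noindent {\bf 2020 Subject Classification}: Primary: 52A23, 52A27;
\newline Secondary: 52B55, 46B09.
\end{abstract}

\section{Introduction}
\label{intro}

If a convex body is a projection of a polytope with few facets, then a small
linear program decides whether a given point belongs to it. Such a
description can be far shorter than the list of facets of the body itself.
For instance, a polytope close to the Euclidean ball has exponentially many
facets, yet it may be a projection of a polytope with only linearly many
\cite{BN}. Barvinok and Veomett \cite{BV} asked whether there are bodies for
which projections give no such gain.

\begin{problem}
Suppose that each symmetric convex body in $\R^n$ is within a factor $2$ of a
projection of some polytope having at most $N$ facets. Does $N$ have to grow
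exponentially with $n$?
\end{problem}

Up to an affine map, a polytope with $N+1$ facets is a section of an
$N$-dimensional simplex. So the answer is yes, by the following theorem of
Litvak, Rudelson and Tomczak-Jaegermann \cite{LRT}, in which $d$ stands for
the Banach--Mazur distance.

\begin{theorem}\label{mainth}
For all integers $1\le n\le N$ one can find a symmetric convex body
$B\subset\R^n$ with the following property. If an $n$-dimensional convex body
$K$ is a projection of a section of an $N$-dimensional simplex, then
$$
   d(B,K)\ge c\sqrt{\frac{n}{\ln\frac{2N\ln(2N)}{n}}}.
$$
Here $c>0$ is an absolute constant.
\end{theorem}

Barvinok's approximation theorem \cite{B} leaves room for at most a
logarithmic improvement of this bound. The aim of this note is to give a
simpler proof of Theorem~\ref{mainth}, in the whole range of $n$ and $N$. It
yields $c=10^{-3}$.

The proof in \cite{LRT} has two parts. One constructs a Banach--Mazur net for
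the projections of sections of the simplex, using John's theorem, Szarek's
nets on Grassmannians and two perturbation lemmas. The other shows that a
random polytope is far from all elements of the net. This requires a new
version of Gluskin's theorem \cite{G}, which in turn relies on volume
estimates for polytopes and on nets in spaces of operators. Rudelson \cite{Ru}
later followed the same scheme for unconditional bodies.

Our starting point is that the class of approximating bodies is affinely
invariant. The operator in the definition of the distance can therefore be
absorbed into $K$, and it remains to exclude inclusions of the form
$B\subset K\subset\lambda B+z$. For this no Gluskin-type theorem is needed. We
let $B$ be spanned by random vertices of the cube, and keep track only of the
vertices that $K$ contains. There is a short list of sets, fixed in advance,
one of which contains these vertices and lies in $2K-K$. If $\lambda$ were
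small, this set would contain an exponentially small proportion of the
vertices of the cube, and yet all the random ones. A union bound over the list
rules this out.

The two tools we use are adapted from earlier work. The list is obtained by
choosing a basis of maximal determinant, rescaling and rounding. This is the
method by which Rothvo\ss\ \cite{Ro} proved that some $0/1$ polytopes are not
projections of polytopes with few facets; see \cite{BDP, AKW} for further
counting arguments of this kind. He applies it to a factorization of the slack
matrix. We apply it directly to points of the simplex, where $O(\ln(2N))$ bits
per entry suffice. The proportion of vertices lying in a multiple of $B$ is
estimated by Maurey's empirical method \cite{P1}, in the form used for entropy
numbers by Carl \cite{C}; see also \cite{CP}. Sign vectors and discretized
Auerbach bases also appear in Pisier's work \cite{P2} on the entropy of the
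Banach--Mazur compactum. Everything we need is proved below.

Section~\ref{notat} fixes the notation and states the estimate for the number
of vertices, Theorem~\ref{few}. In Section~\ref{main} we construct the list
and deduce Theorem~\ref{mainth}. Theorem~\ref{few} is proved in
Section~\ref{last}.

\section{Notation and Preliminaries}
\label{notat}

We write $|x|$ for the Euclidean norm, $\langle x,y\rangle$ for the inner
product, $e_1,\dots,e_n$ for the coordinate vectors of $\R^n$, and $\one$ for
the vector $(1,\dots,1)$. Inequalities between vectors are understood
coordinatewise. Sums of sets are Minkowski sums; thus
$2K-K=\{2x-y \mid x,y\in K\}$.

The Banach--Mazur distance $d(B,K)$ between convex bodies in $\R^n$ is the
infimum of those $\lambda\ge1$ for which
$$
   B\subset K'\subset\lambda B+z
$$
holds with some affine image $K'$ of $K$ and some $z\in\R^n$.

Throughout, $1\le n\le N$ are fixed, $r=N+1$, and
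$$
   H=\Big\{y\in\R^r \ \Big|\ \sum_{i=1}^r y_i=1\Big\},
   \qquad
   \Delta=\{y\in H \mid y\ge0\}.
$$
Let $\KK$ be the class of all sets $T(\Delta\cap F)$, where $F$ is an affine
subspace of $\R^r$ and $T:\R^r\to\R^n$ is an affine map. This class is closed
under affine maps of $\R^n$. It contains every body $K$ of
Theorem~\ref{mainth}, once the affine hull of $K$ is identified with $\R^n$.

Let $\Omega=\{-1,1\}^n$. For $S\subset\R^n$ we denote by $\mu(S)$ the
proportion of the points of $\Omega$ that lie in $S$. We recall Hoeffding's
inequality \cite{H}.

\begin{fact}\label{hoef}
If $|w|\le\sqrt n$ and $a>0$, then
$\mu\{x \mid \langle x,w\rangle\ge an\}\le e^{-a^2n/2}$.
\end{fact}

Indeed, the mean of $e^{a\langle x,w\rangle}$ over $\Omega$ equals
$\prod_i\cosh(aw_i)\le e^{a^2n/2}$, and Markov's inequality applies.

The next statement says that a polytope with few vertices misses almost all of
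$\Omega$, even after a large dilation.

\begin{theorem}\label{few}
Let $m\ge n$ and $V=\conv\{v_1,\dots,v_m\}\subset\R^n$, where
$|v_i|\le\sqrt n$ for all $i$. Then
$$
   \mu(\rho V)\le e^{-n/16}
   \qquad\mbox{for}\qquad
   \rho=\frac1{50}\sqrt{\frac{n}{\ln(2em/n)}}.
$$
\end{theorem}

\section{Proof of the main result}
\label{main}

We first construct the list described in the introduction.

\begin{lemma}\label{list}
There is a family $\PP$ of at most $r^{4r^2}$ subsets of $\R^n$ such that for
every $K\in\KK$ meeting $\Omega$ some $P\in\PP$ satisfies
$$
   K\cap\Omega\subset P\subset 2K-K.
$$
\end{lemma}

\begin{proof}
Let $\PP$ consist of the sets
$$
   P(X,A)=\Big\{Xt \ \Big|\ t\in H\cap[-1,1]^r,\ \ At\ge-\frac r2\,\one\Big\},
$$
where $X$ is an $n\times r$ matrix with entries $\pm1$ and $A$ is an
$r\times r$ matrix with entries in $\{0,1,\dots,r^2\}$. Since $n\le r$ and
$r\ge2$, there are at most $2^{nr}(r^2+1)^{r^2}\le r^{4r^2}$ of them.

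Let $K=T(\Delta\cap F)$ meet $\Omega$. For each point of $K\cap\Omega$ fix a
preimage in $\Delta\cap F$. Among these finitely many preimages choose a basis
$y_1,\dots,y_s$ of their linear span whose determinant, computed in that span,
has the largest absolute value. By Cramer's rule, each of the preimages is a
linear combination of $y_1,\dots,y_s$ with coefficients in $[-1,1]$. The
coefficients add up to $1$, because all the vectors involved lie in $H$. If
$s<r$, put $y_{s+1}=\dots=y_r=y_1$ and give these vectors zero coefficients.

Let $Y$ be the matrix with columns $y_1,\dots,y_r$, and let $X$ be the matrix
with columns $Ty_1,\dots,Ty_r\in\Omega$. For $t\in H$ the vector $Yt$ is an
affine combination of the $y_k$, so $Yt\in F\cap H$ and $T(Yt)=Xt$. Hence
\begin{itemize}
\item[(a)] every point of $K\cap\Omega$ equals $Xt$ for some
$t\in H\cap[-1,1]^r$ with $Yt\ge0$;
\item[(b)] if $t\in H$ and $Yt\ge0$, then $Xt\in K$.
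\end{itemize}

The entries of $Y$ are non-negative. The set $\{t\in H \mid Yt\ge0\}$ does not
change if we replace a zero row of $Y$ by a row of ones, or multiply a row by
a positive number. So, keeping $X$ fixed and preserving (a) and (b), we may
assume that every row of $Y$ has sum $r^2$. Then $Yu=r\one$ for
$u=\one/r\in H$. Round each entry of $Y$ to a nearest integer and call the
resulting matrix $A$. Its entries lie in $\{0,1,\dots,r^2\}$, and
\begin{equation}\label{error}
   -\frac r2\,\one\le At-Yt\le\frac r2\,\one
   \qquad\mbox{for all } t\in[-1,1]^r.
\end{equation}

By (a) and \eqref{error}, $K\cap\Omega\subset P(X,A)$. For the second
inclusion, let $t$ be as in the definition of $P(X,A)$. By \eqref{error},
$Yt\ge-r\one=-Yu$. Thus (b) applies both to $(t+u)/2$ and to $u$, and
\[
   Xt=2X\Big(\frac{t+u}2\Big)-Xu\in 2K-K. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainth}]
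Call a set $P\in\PP$ \emph{small} if $\mu(P)\le e^{-n/16}$. Let
$M=\lceil 80\,r^2(\ln r)/n\rceil$, and choose $x_1,\dots,x_M\in\Omega$
independently and uniformly at random. The probability that some small member
of $\PP$ contains all these points is at most
$$
   r^{4r^2}e^{-nM/16}\le r^{-r^2}<1.
$$
Fix points for which this does not happen, and put
$$
   B=\conv\{\pm x_1,\dots,\pm x_M,\pm e_1,\dots,\pm e_n\}.
$$
This is a symmetric convex body. Let $m=2(M+n)$ and let $\rho$ be as in
Theorem~\ref{few}, so that $\mu(\rho B)\le e^{-n/16}$.

Suppose that $d(B,K)<\rho/4$ for some convex body $K\in\KK$. Since $\KK$ is
affinely invariant, we may assume that $B\subset K\subset\lambda B+z$ with
$\lambda<\rho/4$. As $0\in K$ and $B=-B$, we have $z\in\lambda B$. The set $P$
given by Lemma~\ref{list} then satisfies
$$
   \{x_1,\dots,x_M\}\subset K\cap\Omega\subset P\subset 2K-K
   \subset 3\lambda B+z\subset\rho B.
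$$
So $P$ is small and contains all the $x_j$, contrary to their choice.
Therefore $d(B,K)\ge\rho/4$ for every convex body $K\in\KK$.

It remains to estimate $\rho$. Put $R=2N\ln(2N)/n$. Using $r\le2N$ and
$R\ge2\ln2$, we get
$$
   \frac{2em}{n}
   \le 4e\Big(\frac{80\,r^2\ln r}{n^2}+2\Big)
   \le 4e\Big(\frac{80R^2}{\ln2}+2\Big)
   \le 1300R^2\le R^{25}.
$$
Hence $\rho/4\ge10^{-3}\sqrt{n/\ln R}$, as required.
\end{proof}

\noindent
{\bf Remarks. 1.} The argument also gives the refinement noted in \cite{LRT}
for sections of a given dimension $\ell$, $n\le\ell\le N$. In this case
$q=\ell+1$ columns suffice for $X$, $Y$ and $A$. Normalize the rows of $Y$ to
have sum $q^2$, take $u=\one/q$, and replace $r/2$ by $q/2$. The list then has
at most $2^{nq}(q^2+1)^{rq}\le q^{4rq}$ members. Take
$M=\lceil 96\,rq(\ln q)/n\rceil$. With probability at least
$1-q^{-2rq}\ge1-e^{-N\ell\ln(2\ell)}$, the body $B$ satisfies
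$$
   d(B,K)\ge c'\sqrt{\frac{n}{\ln\frac{2N\ell\ln(2\ell)}{n^2}}}
$$
for all $n$-dimensional projections $K$ of $\ell$-dimensional sections of
$\Delta$, where $c'>0$ is an absolute constant.

\smallskip

\noindent
{\bf 2.} The weaker bound $c\sqrt{n/\ln(2N)}$, which already settles the
problem of Barvinok and Veomett, does not even need Theorem~\ref{few}. If
$x\in\Omega\cap\rho B$, then $\langle x,v\rangle\ge n/\rho$ for one of the $m$
vectors $v$ spanning $B$. By Fact~\ref{hoef}, $\mu(\rho B)\le1/2$ for
$\rho=\sqrt{n/(2\ln(2m))}$. Now call $P$ small when $\mu(P)\le1/2$, and repeat
the proof with $M=\lceil5r^2\log_2r\rceil$.

\section{Proof of Theorem~\ref{few}}
\label{last}

Following Maurey, we cover $\rho V$ by few Euclidean balls of radius
$\sqrt n/2$. If $\rho<1$, then $\rho V$ does not meet $\Omega$, so assume
$\rho\ge1$. Put $L=\ln(2em/n)\ge1$ and $k=\lceil4\rho^2\rceil$. Then
$k\le5\rho^2=n/(500L)$, and in particular $k\le m$.

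Let $x\in\rho V$. There is a random vector $Z$ with values in
$\{\rho v_1,\dots,\rho v_m\}$ and with mean $x$. For independent copies
$Z_1,\dots,Z_k$ of $Z$ we have
$$
   \E\,\Big|x-\frac1k\sum_{j=1}^kZ_j\Big|^2
   =\frac{\E|Z|^2-|x|^2}{k}\le\frac{\rho^2n}{k}\le\frac n4.
$$
So $x$ is within distance $\sqrt n/2$ of an average of $k$ of the vectors
$\rho v_i$, repetitions being allowed. The number of such averages is at most
$$
   \binom{m+k-1}{k}\le\Big(\frac{2em}{k}\Big)^k
   =e^{kL+k\ln(n/k)}\le e^{kL+\sqrt{kn}}\le e^{n/16},
$$
where we used $\ln a\le\sqrt a$ and $1/500+1/\sqrt{500}<1/16$.

Consider a ball of radius $\sqrt n/2$ with center $z$, and choose $w\in\Omega$
with $w_iz_i\ge0$ for all $i$. If $x\in\Omega$ and $x_i\ne w_i$, then
$|x_i-z_i|\ge1$. Hence a point $x\in\Omega$ of the ball differs from $w$ in at
most $n/4$ coordinates, that is, $\langle x,w\rangle\ge n/2$. By
Fact~\ref{hoef}, the ball has $\mu$-measure at most $e^{-n/8}$. Summing over
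the balls, we obtain $\mu(\rho V)\le e^{n/16}e^{-n/8}=e^{-n/16}$.
\qed

\end{document}
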